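# Long Range Scattering and Failure of Asymptotic Completeness for the Maxwell–Schrödinger System

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Maxwell–Schrödinger system in space dimension 3 is not asymptotically complete in the class of finite energy solutions, even for arbitrarily small and regular data. We construct a free electromagnetic field of arbitrarily small energy, and an infinite dimensional family of solutions radiating that field, whose whole charge remains forever in a thin layer around the plane $x_1=t$. Those solutions are asymptotically orthogonal to all modified free waves. The Schrödinger data can have any prescribed finite order of regularity and decay. The Maxwell energy density can have a small moment of any prescribed order less than $1/2$. The proof combines an adiabatic expansion to all orders with a solution of the Cauchy problem at infinity in anisotropic norms.

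AMS Classification: Primary 35P25. Secondary 35B40, 35Q40, 81U99.

Key words: Long range scattering, asymptotic completeness, Maxwell–Schrödinger system.

## 1. Introduction

We consider the large time behaviour of the Maxwell–Schrödinger (MS) system in $\mathbb R^{3+1}$. In the Coulomb gauge it reads

$$i\partial_tu=H(A)u+g(|u|^2)u, \tag{1.1}$$

$$\Box A=P\,j(u,A),\qquad \nabla\cdot A=0 . \tag{1.2}$$

Here $u$ is complex valued, $A$ takes values in $\mathbb R^3$, $\Box=\partial_t^2-\Delta$, $P$ is the projector on divergence free fields, and

$$\nabla_A=\nabla-iA,\quad H(A)=-\tfrac12\nabla_A^2,\quad j(u,A)={\rm Im}\,\bar u\nabla_Au,\quad g(\rho)=(4\pi|x|)^{-1}*\rho .$$

The $L^2$ norm of $u$ is conserved, and so is the energy

$$\tfrac12\int\big(|\nabla_Au|^2+|\partial_tA|^2+|\nabla A|^2+g(|u|^2)|u|^2\big)\,dx .$$

The finite energy states are those with $(u,A,\partial_tA)\in H^1\oplus\dot H^1\oplus L^2$. When in addition $A\in L^2$, global well posedness is known from [1], [12].

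Scattering theory for such a system asks two questions, formulated as Problems 1 and 2 in the survey [7]. The first is to construct solutions with prescribed asymptotic behaviour. Ginibre and Velo [3] solved it without size restriction for the Wave–Schrödinger system, which they introduced as a model for MS. For MS itself it was solved by Tsutsumi [16] and Shimomura [13] for small data, and by Ginibre and Velo for large Maxwell data [6] and for large data of both kinds [4]. In all these works $u$ behaves as a *modified free wave*. By this we mean a function of one of the forms

$$e^{i\varphi(t,x)}\,t^{-3/2}w_+(x/t),\qquad F^{-1}\big(e^{i\varphi(t,\xi)}w_+(\xi)\big), \tag{1.3}$$

where $w_+\in L^2(\mathbb R^3)$, $F$ is the Fourier transform and $\varphi$ is an arbitrary real phase.

The second question, asymptotic completeness, is whether all solutions behave in that way. It is natural to expect so, since the electrostatic interaction is repulsive. For the Hartree equation obtained by setting $A=0$ in (1.1), modified scattering holds for small localized data [8], and Xie [17] has recently proved it for all data in $H^1\cap FH^1$. We know of no published answer for MS. Even for the linear Schrödinger equation in a radiation field, the works [5], [9] construct wave operators without settling their completeness.

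We show that for finite energy solutions the answer is negative. Let $\gamma<1/2$ and let $k$ be any integer. We construct solutions with $u\neq0$, global for positive time, whose data are arbitrarily small in the norm

$$\|u\|_{H^k}+\|\langle x\rangle^ku\|_2+\|\partial A\|_{H^{k-1}}+\|\langle x\rangle^{\gamma/2}\partial A\|_2,\qquad \partial=(\partial_t,\nabla), \tag{1.4}$$

and which satisfy

$$u(t,x)=t^{-1-\alpha/2}\,e^{i\Psi(t,x)}\,a(x'/t)\,\chi\big(x'/t,\,(x_1-t)/t^{\alpha}\big)+o(1)\quad\text{in }H^k .$$

Here $x=(x_1,x')$, $2/5<\alpha<1/2$, $\Psi$ is real, and $\chi$ is the ground state of a one dimensional Schrödinger operator. The $H^k$ norm of $u$ stays bounded and $A$ is asymptotically free in the energy norm. Nevertheless the asymptotic velocity distribution is carried by a plane, and $u$ is asymptotically orthogonal to every function (1.3). The same scattering channel contains solutions of arbitrarily large charge. The result does not cover rapidly decreasing Maxwell data; see Remark 7.3.

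The idea of building an additional channel from the ground state of a slowly varying Hamiltonian is due to Yafaev [18], [19], who used it for linear equations with potentials designed for that purpose. Here the potential has to solve the wave equation with finite energy, and the trapped charge acts back on it. The two step scheme, in which one solves for the difference with an asymptotic form and then estimates remainders, is that of [3], [7]. Absorbing a power loss by means of a very flat remainder is a device found in [2]. Covariant Sobolev norms, and the use of $P$ to remove a derivative from the current, are familiar from [12], [4].

Section 2 explains the mechanism and Section 3 contains preliminary estimates. The free field is constructed in Section 4. Section 5 solves the Cauchy problem at infinity, and Section 6 supplies the asymptotic form. The main results are Propositions 7.1 and 7.2.

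We write $\|\cdot\|_r$ for the norm in $L^r(\mathbb R^3)$, $\langle x\rangle=(1+|x|^2)^{1/2}$, $\omega=(-\Delta)^{1/2}$ and $K(t)=\omega^{-1}\sin\omega t$. Throughout,

$$2/5<\alpha<1/2,\qquad\mu=1-2\alpha,$$

so that $0<\mu<\alpha$ and $4\alpha>1+\mu$.

## 2. Heuristics

Nothing in this section is used in the proofs. Consider first a plane wave $A=(0,A'(q))$ with $q=x_1-t$. The linear Schrödinger equation in that field separates. The tangential momentum $y\in\mathbb R^2$ is conserved, and in the frame moving with the wave the normal motion is governed by

$$-\tfrac12\partial_q^2-y\cdot A'(q)+\tfrac12|A'(q)|^2 .$$

That operator can have bound states, but a plane wave has infinite energy.

A particle in such a bound state has velocity $(1,y)$, which exceeds the speed of light. It therefore slides across the light rays, and at time $t$ it meets only the part of the wave at distance $R\sim t$ from the $x_1$ axis. That part can be made weaker as $R$ increases. Give it thickness $R^\alpha$, and the amplitude $R^{-2\alpha}$ needed for binding on that scale. Its energy is then of order

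$$R^{-6\alpha}\cdot R^{\alpha}\cdot R^2=R^{2-5\alpha},$$

which is summable over dyadic $R$ if $\alpha>2/5$. It diffracts only at time $R^{2-\alpha}$, long after the particle has passed.

The binding energy $t^{-2\alpha}$ has to be compared with two quantities. One is the rate $t^{-1}$ at which the well changes. The other is the potential created by the layer itself, which is also of order $t^{-1}$, however thin the layer may be. For $\alpha<1/2$ both are perturbations of relative size $t^{-\mu}$, and the particle should follow the ground state adiabatically.

There are two obstacles to a proof. First, $u$ decays only as $t^{-1-\alpha/2}$, too slowly for the usual estimates of the Cauchy problem at infinity. We use instead the norm of $L^2_{x_1}L^\infty_{x'}$, in which the layer decays as $t^{-1}$, exactly like a free wave. The matching estimate for the wave equation is Lemma 3.1. Second, the gradient of the free field is not $O(t^{-1})$ near the axis. We therefore measure regularity by powers of $t^{-2}H(A)$. With those choices all perturbations grow at most polynomially, and it suffices to find an asymptotic form with remainders $O(t^{-N})$ for all $N$.

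## 3. Notation and preliminary estimates

We denote by $\|\cdot\|_{p,r}$ the norm in $L^p(\mathbb R_{x_1};L^r(\mathbb R^2_{x'}))$, and by $\tilde f(x_1,\xi')$ the unitary Fourier transform of $f$ in $x'$. We set

$$\|f\|_Y=\big\|\sup_{x_1}|\tilde f(x_1,\xi')|\big\|_{L^2(d\xi')} .$$

The Plancherel and Sobolev inequalities give $\|f\|_{\infty,2}\le\|f\|_Y$ and

$$\|f_1f_2\|_2\le\|f_1\|_Y\|f_2\|_{2,\infty},\quad \|f\|_{2,\infty}\le C\|f\|_{H^2},\quad \|f\|_\infty^2\le2\|f\|_{2,\infty}\|\partial_1f\|_{2,\infty}. \tag{3.1}$$

The advanced solution of $\Box A=Pf$ is

$$(\mathcal Wf)(t)=\int_0^\infty K(s)Pf(t+s)\,ds .$$

The operator $\mathcal W$ commutes with space and time derivatives.

**Lemma 3.1.** *For $s>0$ and $\xi'\ne0$,*

$$\sup_{x_1}\big|\widetilde{K(s)Pf}\,(x_1,\xi')\big|+|\xi'|\,\sup_{x_1}\big|\widetilde{g(f)}(x_1,\xi')\big|\le C\int|\tilde f(x_1,\xi')|\,dx_1 . \tag{3.2}$$

*In particular $\|K(s)Pf\|_Y\le C\|f\|_{1,2}$.*

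**Proof.** For fixed $\xi'$ all three operators are convolutions in $x_1$. The kernel of $K(s)$ is the Klein–Gordon kernel $\frac12J_0(|\xi'|(s^2-x_1^2)^{1/2})\mathbf 1_{|x_1|<s}$, which is bounded by $1/2$. The kernel of $g$ is $(2|\xi'|)^{-1}e^{-|\xi'||x_1|}$.

The entries of the symbol of $P$ are linear combinations of $1$, $|\xi'|^2/|\xi|^2$ and $\xi_1|\xi'|/|\xi|^2$, with bounded coefficients depending on $\xi'$ only. The kernels of the last two have modulus $\frac12|\xi'|e^{-|\xi'||x_1|}$, whose integral is 1. This proves (3.2). The last statement follows by the Minkowski inequality. ∎

**Lemma 3.2.** *Let $n(f)=(\|f\|_2\|f\|_{2,\infty})^{1/2}$. For every permutation $(a,b,c)$ of $(1,2,3)$,*

$$\|g(f_1f_2)f_3\|_2\le C\,\|f_a\|_2\,n(f_b)\,n(f_c). \tag{3.3}$$

**Proof.** Bound the kernel of $g$ by $|x'|^{-1}$. The Hardy–Littlewood–Sobolev inequality in $\mathbb R^2$ gives $\|g(f)\|_{\infty,4}\le C\|f\|_{1,4/3}$. Since $\|f\|_{2,4}\le n(f)$, this settles the cases $a=1,2$.

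Splitting the $x'$ integral at radius $r$ gives $\|g(f)\|_\infty\le C(r\|f\|_{1,\infty}+r^{-1}\|f\|_1)$. Optimizing in $r$ yields $\|g(f_1f_2)\|_\infty\le Cn(f_1)n(f_2)$, which settles $a=3$. ∎

For $t\ge1$ we shall use the variables

$$y=x'/t,\qquad z=(x_1-t)/t^\alpha .$$

With $L=\partial_t+\partial_1$, the derivatives in the variables $(t,y,z)$ are

$$\nabla_y=t\nabla',\qquad\partial_z=t^\alpha\partial_1,\qquad t\partial_t|_{y,z}=tL+y\cdot\nabla_y+\alpha z\partial_z . \tag{3.4}$$

Fix a compact set $\Gamma\subset\mathbb R^2\setminus\{0\}$. Let $\mathcal D$ stand for any product of the operators (3.4). We define two classes of smooth functions of $(t,y,z)$.

- $w\in\mathcal S^m$ if $w$ is supported in $\{y\in\Gamma\}$ and $|\mathcal Dw|\le Ct^m\langle z\rangle^{-n}$ for all $\mathcal D$ and $n$.
- $V\in\mathcal P^m$ if for every $\mathcal D$ there are $C,n$ such that $|\mathcal DV|\le Ct^m\langle z\rangle^{n}$ for $y\in\Gamma$.

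Thus $\mathcal P^m\mathcal S^{m'}\subset\mathcal S^{m+m'}$. We put $\mathcal S^{-\infty}=\bigcap_m\mathcal S^m$. For functions of $(t,y)$ alone, the same definitions apply with $z$ omitted. To $\rho\in\mathcal S^m$ we associate the density

$$\rho^\sharp(t,x)=t^{-2-\alpha}\rho(t,y,z).$$

**Lemma 3.3.** *Let $m\le0$ and let $\rho\in\mathcal S^m$ be scalar or vector valued, as appropriate. Then $g(\rho^\sharp)$ and $\mathcal W\rho^\sharp$ belong to $\mathcal P^{m-1}$. All their space-time derivatives are $O(t^{m-1})$ in $L^\infty(\mathbb R^3)$. The constants depend only on seminorms of $\rho$.*

**Proof.** We have $\widetilde{\rho^\sharp}(t,x_1,\xi')=t^{-\alpha}\tilde\rho(t,t\xi',z)$, where the last transform is taken in $y$. Hence

$$\iint|\widetilde{\rho^\sharp}|\,dx_1d\xi'\le Ct^{m-2},\qquad\iint|\xi'|^{-1}|\widetilde{\rho^\sharp}|\,dx_1d\xi'\le Ct^{m-1}.$$

By (3.2), both potentials are $O(t^{m-1})$ in $L^\infty$.

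The operators $\nabla'$, $\partial_1$ and $L$ commute with $g$ and $\mathcal W$. By (3.4) they lower the order of $\rho$ by $1$, $\alpha$ and $1$ respectively. Either potential $V$ therefore satisfies

$$\|\nabla'^{\,a}\partial_1^bL^cV\|_\infty\le Ct^{m-1-a-\alpha b-c}.$$

Using (3.4) again gives the result. ∎

## 4. The asymptotic Maxwell field

Choose nonnegative, nonzero functions $f_1\in C_0^\infty((1,2))$ and $f_2\in C_0^\infty(\{\nu\in\mathbb R^2:|\nu|<1\})$, with $f_2$ radial. For $R\ge1$ put

$$\tau=tR^{\alpha-2},\qquad Q=(x_1-t)R^{-\alpha},\qquad X=x'/R,$$

$$p_R(\tau,Q,X)=\int e^{i(Q\kappa+X\cdot\nu-\tau\Omega_R)}f_1(\kappa)f_2(\nu)\,d\kappa\,d\nu,\qquad \Omega_R=\frac{|\nu|^2}{\kappa+(\kappa^2+R^{2\alpha-2}|\nu|^2)^{1/2}} .$$

With $\xi=(\kappa R^{-\alpha},\nu/R)$, the phase equals $x\cdot\xi-t|\xi|$. Thus $\Pi_R=R^{1-\alpha}\,{\rm Im}\,p_R$ solves the wave equation, and

$$A_R=(-\Delta'\Pi_R,\ \nabla'\partial_1\Pi_R)={\rm Im}\,\big(-R^{-1-\alpha}\Delta_Xp_R,\ R^{-2\alpha}\nabla_X\partial_Qp_R\big)$$

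is a real, divergence free solution of that equation. For $R_0\ge1$ we define

$$A_0=(A_{0,1},A_0')=\int_{R_0}^\infty A_R\,\frac{dR}R . \tag{4.1}$$

**Lemma 4.1.** *The field $A_0$ is a free wave, bounded together with all its derivatives. For all $k\ge1$, $t\ge1$ and $0\le\gamma<5\alpha-2$,*

$$\|\partial A_0(t)\|_{H^{k-1}}+\|\langle x\rangle^{\gamma/2}\partial A_0(1)\|_2\le CR_0^{(\gamma+2-5\alpha)/2}, \tag{4.2}$$

$$\|\partial A_0(t)\|_\infty\le Ct^{-3\alpha/(2-\alpha)}, \tag{4.3}$$

*with $C$ independent of $R_0$.*

**Proof.** The functions $\Omega_R$ are smooth on the support of $f_1f_2$, uniformly in $R$, and $|\xi|\le CR^{-\alpha}$ there. For any space-time multi-index $\beta$,

$$\|\partial^\beta A_R\|_\infty\le CR^{-2\alpha-\alpha|\beta|},\qquad\|\partial^\beta A_R\|_2\le CR^{1-3\alpha/2-\alpha|\beta|}.$$

At $t=1$, the functions $p_R$ and their $\tau$ derivatives are bounded in the Schwartz space in $(Q,X)$. Since $\langle x\rangle\le CR\langle Q\rangle\langle X\rangle$, the weight costs a factor $R^{\gamma/2}$. Integration in $R$ proves boundedness and (4.2).

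The Hessian of $\Omega_R$ in $\nu$ is uniformly positive definite. Stationary phase gives $\|\partial A_R\|_\infty\le CR^{-3\alpha}\min(1,R^{2-\alpha}/t)$, and (4.3) follows since $2-4\alpha>0$. ∎

At $\tau=0$ we have $p_R=G_1(Q)G_2(X)$, where $G_1$ and $G_2$ are Schwartz functions independent of $R$. The function $G_2$ is real and radial, and $G_2(X)<G_2(0)$ for $X\neq0$. For $y\ne0$ define

$$U(y,z)=-\int_0^\infty r^{-2\alpha}\,{\rm Im}\,G_1'(zr^{-\alpha})\;y\cdot(\nabla G_2)(y/r)\,\frac{dr}r . \tag{4.4}$$

**Lemma 4.2.** *For every $\Gamma$,*

$$A_{0,1}\in\mathcal P^{-1-\alpha},\qquad A_0'\in\mathcal P^{-2\alpha},\qquad y\cdot A_0'+t^{-2\alpha}U\in\mathcal P^{-1-\alpha}. \tag{4.5}$$

**Proof.** Choose $R_1\ge R_0$ so that $|y|R_1^{1-\alpha}\ge2$ on $\Gamma$.

The part $R\le R_1$ of (4.1) is a free wave with Schwartz data. Its derivatives are bounded, and they decay faster than any power of $t$ in each region $|x|\ge(1+c)t$ with $c>0$. For small $c$ and $c'$, that region contains the points with $y\in\Gamma$ and $|x_1-t|\le c't$. At the other points with $y\in\Gamma$ we have $|z|\ge c't^{1-\alpha}$, so that powers of $t$ are bounded by powers of $\langle z\rangle$. This part therefore belongs to $\mathcal P^m$ for every $m$.

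Let now $R\ge R_1$ and $y\in\Gamma$. Then $\tau\le|X|/2$, while $|\nabla_\nu\Omega_R|\le1$. Repeated integration by parts in $\nu$ bounds every derivative of $p_R$ by $C_n\langle X\rangle^{-n}$, uniformly in $Q$ and $R$. The same bounds hold for

$$\tau^{-1}(p_R-G_1G_2)=\int_0^1(\partial_\tau p_R)(s\tau,Q,X)\,ds .$$

Put $r=R/t$, so that $X=y/r$ and $Q=zr^{-\alpha}$. The operators (3.4) become

$$r^{-1}\nabla_X,\qquad r^{-\alpha}\partial_Q,\qquad \tau\partial_\tau+\alpha Q\partial_Q+X\cdot\nabla_X .$$

Each costs at most $C\langle z\rangle\langle r^{-1}\rangle$, and $|X|$ is comparable to $r^{-1}$. The functions just considered and their derivatives thus satisfy the estimates of $\mathcal P^0$ with an extra factor $\min(1,R/t)^n$, for every $n$. Moreover

$$\int_0^\infty R^{-b}\min(1,R/t)^n\,\frac{dR}R\le Ct^{-b}\qquad(0<b<n).$$

Taking $b=1+\alpha$ and $b=2\alpha$ proves the first two statements.

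For the third, replace $p_R$ by $G_1G_2$ in $A_R'$. The error carries the factor $R^{-2\alpha}\tau=tR^{-2-\alpha}$, and so contributes an element of $\mathcal P^{-1-\alpha}$. Extending the remaining integral to $0<R<R_1$ adds a term of arbitrarily negative order. The substitution $R=tr$ then gives (4.4). ∎

**Lemma 4.3.** *For $y\neq0$, the operator $h(y)=-\frac12\partial_z^2+U(y,\cdot)$ in $L^2(\mathbb R)$ has a simple lowest eigenvalue $E(y)<0$, with a positive normalized eigenfunction $\chi(y,z)$. Both are smooth in $y$, and the $y$ derivatives of $\chi$ are Schwartz functions of $z$, uniformly on $\Gamma$. If $\Phi\in\mathcal S^m$ and $\int\chi\Phi\,dz=0$, then the solution $\psi\perp\chi$ of $(h-E)\psi=\Phi$ belongs to $\mathcal S^m$.*

**Proof.** By (4.4), all derivatives of $U$ are bounded on $\Gamma\times\mathbb R$, and $U\to0$ uniformly as $|z|\to\infty$. Also $U(y,\cdot)$ is integrable, and its integral vanishes because that of $G_1'$ does.

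It is not identically zero. Indeed ${\rm Im}\,G_1'(0)>0$, and regarding $G_2$ as a function of the radius we find

$$U(y,0)=-\,{\rm Im}\,G_1'(0)\,|y|^{\mu}\int_0^\infty s^{2\alpha-1}G_2'(s)\,ds,$$

where the integral equals $\mu\int_0^\infty s^{2\alpha-2}(G_2(s)-G_2(0))\,ds<0$.

Such a potential binds in one dimension (compare [14]). Take a real $\phi\in C_0^\infty$ with $\int U\phi<0$, and a cutoff $\zeta$ equal to 1 near 0. As $n\to\infty$, the quadratic form of $h$ at $\zeta(z/n)+s\phi$ tends to $2s\int U\phi+O(s^2)$, which is negative for small $s>0$.

The essential spectrum is $[0,\infty)$, so the bottom of the spectrum is a simple isolated eigenvalue. Perturbation theory shows that $E$, $\chi$ and the reduced resolvent are smooth in $y$, in the $L^2$ sense.

For large $|z|$ we have $U-E\ge|E|/2$. Let $(h-E)\psi=\Phi$ with $\psi\in L^2$. Multiplying by $\langle z\rangle^{2n}\bar\psi$, first with a truncated weight, gives

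$$\|\langle z\rangle^n\psi\|_{L^2}\le C\big(\|\langle z\rangle^n\Phi\|_{L^2}+\|\psi\|_{L^2}\big).$$

The equation then controls the $z$ derivatives. Differentiating it with respect to $y$ and $t$ and arguing by induction proves the remaining statements. ∎

## 5. Cauchy problem at infinity

Let $(u_a,A_a,J)$ be smooth, with $A_a$ and $J$ real, $\nabla\cdot A_a=0$ and $\Box A_a=PJ$. We define the remainders

$$r_1=i\partial_tu_a-H(A_a)u_a-g(|u_a|^2)u_a,\qquad r_2=J-j(u_a,A_a). \tag{5.1}$$

We look for a solution in the form $(u,A)=(u_a+v,A_a+B)$. Fix an even integer $k=2m\ge4$ and put

$$|v|_t=\|v\|_2+t^{-k}\|v\|_{H^k},\qquad|B|_t=\|B\|_Y+t^{-k}\|\partial B\|_{H^{k-1}} .$$

If $|B|_t$ is finite, then $B\in L^6\cap L^\infty$. Multiplication by $B$ is then bounded in $H^l$ for $0\le l\le k$, with norm at most $C\|\nabla B\|_{H^{k-1}}$.

**Proposition 5.1.** *For every $M\geq1$ there is $N_0=N_0(k,M)$ with the following property. Let $N\ge N_0$, $T\ge1$ and $0<\varepsilon\le1$. Assume that for $t\ge T$ and $|\beta|\le k+2$,*

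$$\|\nabla^\beta u_a\|_2+t\,\|\nabla^\beta u_a\|_{2,\infty}+\|\partial^\beta A_a\|_\infty\le M, \tag{5.2}$$

$$\|r_1\|_{H^k}+\|r_2\|_{H^{k-1}}+\|r_2\|_{1,2}\le\varepsilon t^{-N-1}. \tag{5.3}$$

*Then (1.1) (1.2) has a solution in $[T,\infty)$ with $(v,\partial B)\in\mathcal C([T,\infty),H^k\oplus H^{k-1})$, $B=\mathcal W(j(u,A)-J)$, and*

$$|v|_t+|B|_t\le\varepsilon t^{-N}. \tag{5.4}$$

*If $u_a$ and $r_1$ are supported in $|x|\le Mt$, then also*

$$\|\langle x\rangle^kv\|_2\le C\varepsilon t^{2k-N}. \tag{5.5}$$

**Proof.** All constants below depend only on $k$ and $M$. Take $N\ge2k+2$. Let $\mathcal R$ be the set of pairs $(v,B)$ satisfying (5.4), with $B$ real and divergence free. By weak compactness, $\mathcal R$ is complete for the distance defined by

$$\sup_{t\ge T}t^N(\|v\|_2+\|B\|_Y). \tag{5.6}$$

On $\mathcal R$ we have $\|v\|_{H^k}+\|\partial B\|_{H^{k-1}}\le t^{-2}$. Together with (3.1) and (5.2), this gives

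$$\|\nabla^\beta u\|_{2,\infty}\le Ct^{-1},\qquad n(\nabla^\beta u)\le Ct^{-1/2}\qquad(|\beta|\le k-2). \tag{5.7}$$

Furthermore $\|\nabla^\beta u_a\|_\infty\le Ct^{-1}$ for $|\beta|\le k+1$.

*The linear propagator.* Let $(v,B)\in\mathcal R$ and $H=H(A)=-\frac12\Delta+iA\cdot\nabla+\frac12|A|^2$. The operators $H+\frac12\Delta$ and $\partial_tH=i\partial_tA\cdot\nabla+A\cdot\partial_tA$ are uniformly bounded from $H^{l+1}$ to $H^l$ for $0\le l\le k-2$. Expanding the powers shows that $H^m-(-\frac12\Delta)^m$ and $\partial_t(H^m)$ are uniformly bounded from $H^{k-1}$ to $L^2$. Consequently

$$e_t(\psi)=\|\psi\|_2+t^{-k}\|H(A(t))^m\psi\|_2$$

is equivalent to $|\psi|_t$, uniformly in $t$.

If $i\partial_t\psi=H\psi$, then $\|\psi\|_2$ is constant and

$$\big|\partial_t\|H^m\psi\|_2\big|\le\|\partial_t(H^m)\psi\|_2\le C\|\psi\|_{H^{k-1}}\le Ct^{k-1}|\psi|_t ,$$

by interpolation in the last step. Thus $|\partial_te_t(\psi)|\le C_1t^{-1}e_t(\psi)$. The unitary propagator $\mathcal U(t,s)$ of $H(A(t))$ therefore satisfies

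$$|\mathcal U(t,s)\psi|_t\le C(s/t)^{C_1}|\psi|_s\qquad(T\le t\le s). \tag{5.8}$$

The existence of $\mathcal U$ and this computation are classical for smooth $A$. The general case follows by mollifying $B$ and passing to the limit with (5.8).

*The map.* Define $(v',B')$ by

$$v'(t)=i\int_t^\infty\mathcal U(t,s)(f-r_1)(s)\,ds,\qquad B'=\mathcal W\big(j(u,A)-j(u_a,A_a)-r_2\big),$$

where

$$f=iB\cdot\nabla u_a+(A_a+B/2)\cdot B\,u_a+g(|u|^2)u-g(|u_a|^2)u_a .$$

Then

$$i\partial_t(u_a+v')=H(A)(u_a+v')+g(|u|^2)u,\qquad\Box(A_a+B')=Pj(u,A), \tag{5.9}$$

so that a fixed point solves the system.

We estimate the terms of $f$ containing $B$ by the Leibniz formula. When $B$ is not differentiated we use (3.1), and otherwise the $L^\infty$ bounds on the derivatives of $u_a$.

Each Hartree term contains at least one factor $v$. In (3.3) we put in $L^2$ the factor $v$ which carries the most derivatives. Any other factor $v$ carries at most $k/2\le k-2$ derivatives, so the two remaining factors contribute $Ct^{-1}$. This yields

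$$\|f\|_2\le Ct^{-1}(\|v\|_2+\|B\|_Y),\qquad\|f\|_{H^k}\le Ct^{-1}\big(\|v\|_{H^k}+\|B\|_Y+\|\nabla B\|_{H^{k-1}}\big). \tag{5.10}$$

The Leibniz formula, (3.1) and the algebra property of $H^{k-1}$ give in the same way

$$\|j(u,A)-j(u_a,A_a)\|_{H^{k-1}}\le Ct^{-1}\big(\|v\|_{H^k}+\|B\|_Y+\|\nabla B\|_{H^{k-1}}\big). \tag{5.11}$$

Next let $(u_1,A_1)$ and $(u_2,A_2)$ come from two elements of $\mathcal R$, and denote their differences by $v_-$ and $B_-$. Modulo a gradient, which $P$ annihilates, $j(u_1,A_1)-j(u_2,A_2)$ equals

$$j_-={\rm Im}\,\bar v_-\nabla(u_1+u_2)-A_1\,{\rm Re}\,\bar v_-(u_1+u_2)-B_-|u_2|^2 .$$

By (5.7) and the Hölder inequality,

$$\|j_-\|_{1,2}\le Ct^{-1}(\|v_-\|_2+\|B_-\|_Y). \tag{5.12}$$

We now apply (5.8) and (5.10) to $v'$, and the wave energy estimate and (5.11) to $\partial B'$. For $\|B'\|_Y$ we apply Lemma 3.1 and (5.12), with second pair $(u_a,A_a)$. With (5.3), the result is

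$$|v'|_t+|B'|_t\le C\varepsilon\int_t^\infty(s/t)^{C_1+k}s^{-N-1}\,ds=\frac{C\varepsilon\,t^{-N}}{N-C_1-k}.$$

For large $N$ the map therefore sends $\mathcal R$ into itself.

*Contraction.* By (5.9), the difference $v'_-$ of two images satisfies

$$(i\partial_t-H(A_1))v'_-=(H(A_1)-H(A_2))(u_a+v_2')+g(|u_1|^2)u_1-g(|u_2|^2)u_2 .$$

The function $u_a+v_2'$ also obeys (5.7). By (3.1) and (3.3), the $L^2$ norm of the right hand side is at most $Ct^{-1}(\|v_-\|_2+\|B_-\|_Y)$. Unitarity of $\mathcal U$, Lemma 3.1 and (5.12) show that the map has Lipschitz constant at most $C/N$ for (5.6). For large $N$ it has a fixed point.

Continuity of $\partial B$ follows from the integral formula. Continuity of $v$ in $H^k$ follows because $H^mv$ solves a Schrödinger equation with a source in $L^1_{loc}(L^2)$.

*Weights.* Write $i\partial_tv=(H(A)+g(|u|^2))v+f_0$. Every term of $f_0$ contains $u_a$, $\nabla u_a$ or $r_1$ as a factor. Thus $f_0$ is supported in $|x|\le Mt$, and $\|f_0\|_2\le C\varepsilon t^{-N-1}$ as above.

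For $0<\delta\le1$ let $\varpi=\langle x\rangle/(1+\delta\langle x\rangle)$ and $Z=\|\varpi^kv\|_2$. Uniformly in $\delta$,

$$\|\varpi^{k-1}\nabla_Av\|_2\le CZ^{1-1/k}\|v\|_{H^k}^{1/k}.$$

To see this, localize to the regions $\varpi\sim2^n$, interpolate in each of them, and sum by the Hölder inequality. The local conservation law for $|v|^2$ and the Young inequality now give

$$|\partial_tZ|\le C\|\varpi^{k-1}\nabla_Av\|_2+\|\varpi^kf_0\|_2\le t^{-1}Z+C\varepsilon t^{2k-1-N}.$$

Since $\varpi$ is bounded, $tZ\to0$ at infinity. Integrating the resulting inequality for $tZ$ and letting $\delta\to0$ proves (5.5). ∎

## 6. Choice of $(u_a,A_a)$ and remainder estimates

Fix $R_0$ and $a_+\in C_0^\infty(\mathbb R^2\setminus\{0\})$, and let $\Gamma={\rm supp}\,a_+$. We introduce an amplitude $0<\eta\le1$ and set $\lambda=\eta^2$. In this section all estimates expressed by membership in $\mathcal S^m$ or $\mathcal P^m$ are uniform for $0\le\lambda\le1$.

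Let $e=(1,y)$, and for real $\rho\in\mathcal S^m$ define

$$\mathcal V\rho=g(\rho^\sharp)-e\cdot\mathcal W(e\rho)^\sharp .$$

By Lemma 3.3, $\mathcal V\rho$ is real and lies in $\mathcal P^{m-1}$ for $m\le0$. For a potential $V$ we write $[V](t,y)=\int V\chi^2dz$. We set $V_+=\mathcal V(|a_+|^2\chi^2)$ and define the phases

$$\theta(t,y)=-\mu^{-1}t^\mu E(y)-\lambda\int_1^t[V_+](s,y)\,ds,\qquad\Psi=x_1-\frac t2+\frac{|x'|^2}{2t}+\theta . \tag{6.1}$$

Note that $\theta\in\mathcal P^\mu$. We take

$$u_a=\eta\,t^{-1-\alpha/2}e^{i\Psi}w,\qquad J=\lambda\,(e|w|^2+d)^\sharp,\qquad A_a=A_0+\mathcal WJ, \tag{6.2}$$

where $w\in\mathcal S^0$ and the real vector $d\in\mathcal S^{-\mu}$ are to be determined. By Lemmas 3.3 and 4.2, $A_{a,1}\in\mathcal P^{-1}$ and $A_a'\in\mathcal P^{-2\alpha}$.

The covariant gradient acts as $\nabla_{A_a}u_a=\eta t^{-1-\alpha/2}e^{i\Psi}(ie+D)w$, where

$$D=\big(t^{-\alpha}\partial_z-iA_{a,1},\ \ t^{-1}\nabla_y+it^{-1}\nabla_y\theta-iA_a'\big).$$

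From now on $\partial_t$ is taken at fixed $(y,z)$. Let $\Lambda=z\partial_z+1/2$. Substituting (6.2) into (5.1) gives $r_1=\eta t^{-1-\alpha/2}e^{i\Psi}\rho_1$ and $r_2=\lambda\rho_2^\sharp$, with

$$\rho_1=i\partial_tw-i\alpha t^{-1}\Lambda w-\big(\partial_t\theta+g(|u_a|^2)-e\cdot A_a\big)w+\tfrac12D^2w,$$

$$\rho_2=d-{\rm Im}\,\bar wDw . \tag{6.3}$$

By the definitions of $\theta$, $h$ and $\mathcal V$,

$$\rho_1=i\partial_tw-t^{-2\alpha}(h-E)w-i\alpha t^{-1}\Lambda w-\lambda\big(\mathcal V|w|^2-[V_+]\big)w+\lambda(e\cdot\mathcal Wd^\sharp)w+\mathcal Lw, \tag{6.4}$$

where

$$\mathcal L=e\cdot A_0+t^{-2\alpha}U+\tfrac12\big(D^2-t^{-2\alpha}\partial_z^2\big).$$

The coefficients of $D$ lie in $\mathcal P^{-\alpha}$. Those of $\mathcal L$ have order at most $\max(-1-\alpha,-4\alpha)$, by (4.5) and because $t^{-1}\nabla_y\theta\in\mathcal P^{-2\alpha}$. They therefore lie in $\mathcal P^{-1-\mu}$.

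**Proposition 6.1.** *There exist $w\in a_+\chi+\mathcal S^{-\mu}$ and $d\in\mathcal S^{-\mu}$, supported in $|x_1-t|\le t$, such that $\rho_1,\rho_2\in\mathcal S^{-\infty}$.*

**Proof.** We first compute the effect of a correction. Suppose that $w\in a_+\chi+\mathcal S^{-\mu}$ and $d\in\mathcal S^{-\mu}$, and let $\sigma\ge\mu$. Add $c\chi+\psi$ to $w$ and $d_1$ to $d$, where

$$c=c(t,y)\in\mathcal S^{-\sigma},\qquad\psi\in\mathcal S^{-\sigma-\mu}\ \text{ or }\ (c=0,\ \psi\in\mathcal S^{-\sigma}),\qquad d_1\in\mathcal S^{-\sigma}.$$

Then $A_a$ changes by an element of $\mathcal P^{-1-\sigma}$, and the coefficients of $\mathcal L$ by elements of $\mathcal P^{-1-\sigma-\alpha}$. By (6.3), $\rho_2$ changes by $d_1$ modulo $\mathcal S^{-\sigma-\mu}$.

Introduce the function

$$b=\big(i\alpha t^{-1}\Lambda+\lambda(V_+-[V_+])\big)\chi .$$

It is orthogonal to $\chi$ in $L^2(dz)$, because $\chi$ is real and $\Lambda$ is antisymmetric. When $\psi\in\mathcal S^{-\sigma-\mu}$, formula (6.4) shows that the change in $\rho_1$, modulo $\mathcal S^{-1-\sigma-\mu}$, is

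$$i(\partial_tc)\chi-\lambda\,\mathcal V\big(2{\rm Re}(\bar a_+c)\chi^2\big)a_+\chi+\lambda(e\cdot\mathcal Wd_1^\sharp)a_+\chi-cb-t^{-2\alpha}(h-E)\psi . \tag{6.5}$$

*First approximation.* For $w=a_+\chi$ and $d=0$ we have $\rho_1=-a_+b$ modulo $\mathcal S^{-1-\mu}$, and $a_+b\in\mathcal S^{-1}$. By Lemma 4.3,

$$\psi_0=-t^{2\alpha}(h-E)^{-1}(a_+b)\in\mathcal S^{-\mu}.$$

Adding $\psi_0$ to $w$ cancels $-a_+b$ through the second term of (6.4), and changes the other terms by elements of $\mathcal S^{-1-\mu}$. We have thus achieved

$$\rho_1\in\mathcal S^{-1-\sigma},\qquad\rho_2\in\mathcal S^{-\sigma} \tag{6.6}$$

with $\sigma=\mu$.

*Induction.* Assume (6.6) for some $\sigma\ge\mu$. Take $d_1=-\rho_2$, and put

$$\Phi=\rho_1+\lambda(e\cdot\mathcal Wd_1^\sharp)a_+\chi\in\mathcal S^{-1-\sigma}.$$

The sum of $\rho_1$ and (6.5) is orthogonal to $\chi$ precisely when

$$i\partial_tc=-\int\chi\Phi\,dz+\lambda a_+\big[\mathcal V\big(2{\rm Re}(\bar a_+c)\chi^2\big)\big]. \tag{6.7}$$

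Although it is nonlocal, this equation can be solved explicitly. Define

$$c_1=-i\int_t^\infty\!\!\int\chi\Phi\,dz\,ds,\qquad c=c_1+i\lambda a_+\int_t^\infty\big[\mathcal V\big(2{\rm Re}(\bar a_+c_1)\chi^2\big)\big]\,ds .$$

Both functions are in $\mathcal S^{-\sigma}$. Since $\mathcal V$ is real, ${\rm Re}(\bar a_+c)={\rm Re}(\bar a_+c_1)$, so that $c$ solves (6.7).

With this $c$, the sum of $\rho_1$ and the first four terms of (6.5) is an element $\Phi'$ of $\mathcal S^{-1-\sigma}$ orthogonal to $\chi$. Take

$$\psi=t^{2\alpha}(h-E)^{-1}\Phi'\in\mathcal S^{-\sigma-\mu}.$$

The corrected pair satisfies (6.6) with $\sigma+\mu$ in place of $\sigma$.

*Summation.* The $n$-th correction lies in $\mathcal S^{-n\mu}$. Multiply it by a smooth cutoff equal to 0 for $t\le T_n$ and to 1 for $t\ge2T_n$. If $T_n$ increases fast enough, independently of $\lambda$, the series converges and differs from the $n$-th approximation by an element of $\mathcal S^{-n\mu}$. This is Borel's lemma.

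By (6.3) and (6.4), a change of $(w,d)$ in $\mathcal S^{-\sigma}$ changes $(\rho_1,\rho_2)$ by an element of $\mathcal S^{-\sigma}$. Hence the sum has remainders in $\mathcal S^{-\infty}$.

Finally multiply $w$ and $d$ by a smooth function of $(x_1-t)/t=zt^{\alpha-1}$, supported in $[-1,1]$ and equal to 1 near 0. This changes them only by elements of $\mathcal S^{-\infty}$. ∎

**Lemma 6.1.** *With this choice of $(w,d)$, the functions $u_a$ and $r_1$ are supported in $|x|\le Ct$. For $t\ge1$ and all $\beta$, $k$ and $N$,*

$$\|\nabla^\beta u_a\|_2+t\|\nabla^\beta u_a\|_{2,\infty}+t^{1+\alpha/2}\|\nabla^\beta u_a\|_\infty\le C_\beta\,\eta,\qquad\|\partial^\beta A_a\|_\infty\le C_\beta, \tag{6.8}$$

$$\|J\|_{H^k}\le C_k\,\eta^2t^{-1-\alpha/2},\qquad\|r_1\|_{H^k}+\|r_2\|_{H^k}+\|r_2\|_{1,2}\le C_{k,N}\,\eta\,t^{-N-2}. \tag{6.9}$$

**Proof.** If $w_1\in\mathcal S^m$, every space derivative of $t^{-1-\alpha/2}e^{i\Psi}w_1$ has the same form, with another element of $\mathcal S^m$. Since $dx_1=t^\alpha dz$ and $dx'=t^2dy$, the norms of such a function in $L^2$, $L^2_{x_1}L^\infty_{x'}$ and $L^\infty$ are $O(t^m)$, $O(t^{m-1})$ and $O(t^{m-1-\alpha/2})$. This gives the bounds on $u_a$ and $r_1$. Those on $J$ and $r_2$ follow by the same change of variables, and that on $A_a$ from Lemmas 3.3 and 4.1. ∎

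## 7. Asymptotics for $(u,A)$ and failure of completeness

We can now state the existence of the additional channel. The field $A_0$ does not depend on $a_+$, and no size restriction is imposed on $a_+$.

**Proposition 7.1.** *Let $2/5<\alpha<1/2$, $\mu=1-2\alpha$ and $R_0\ge1$, and let $A_0$ be the free wave (4.1). Let $k\ge4$ be even, $a_+\in C_0^\infty(\mathbb R^2\setminus\{0\})$ and $0<\eta\le1$. With $\chi$ as in Lemma 4.3 and $\Psi$ as in (6.1), put*

$$u_\infty(t,x)=\eta\,t^{-1-\alpha/2}e^{i\Psi(t,x)}\,a_+\Big(\frac{x'}t\Big)\,\chi\Big(\frac{x'}t,\frac{x_1-t}{t^\alpha}\Big).$$

*(1) There exist $T\ge1$ and a solution $(u,A)$ of (1.1) (1.2), with $(u,A,\partial A)\in\mathcal C([T,\infty),H^k\oplus L^6\oplus H^{k-1})$, such that*

$$\|u-u_\infty\|_{H^k}+t^{1+\alpha/2}\|u-u_\infty\|_\infty\le C\eta\,t^{-\mu},\qquad\|\langle x\rangle^ku\|_2\le C\eta\,t^k, \tag{7.1}$$

$$\|\partial(A-A_0)\|_{H^{k-1}}\le C\eta\,t^{-\alpha/2},\qquad\|\langle x\rangle^{\gamma/2}\partial(A-A_0)\|_2\le C\eta\,t^{(\gamma-\alpha)/2} \tag{7.2}$$

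*for $0\le\gamma<\alpha$. The constants $C$ are independent of $\eta$. For sufficiently small $\eta$ one can take $T=1$.*

*(2) One has $\|u(t)\|_2=\eta\|a_+\|_{L^2(\mathbb R^2)}$. For every $w_+\in L^2(\mathbb R^3)$, as $t\to\infty$,*

$$\int|u(t,x)|\,t^{-3/2}|w_+(x/t)|\,dx\to0,\qquad\int|Fu(t,\xi)|\,|w_+(\xi)|\,d\xi\to0 . \tag{7.3}$$

*Thus $u$ is asymptotically orthogonal to every modified free wave, whatever its phase.*

**Proof.** *Part (1).* By Lemma 6.1, the assumption (5.2) and the support assumption of Proposition 5.1 hold with some $M$ independent of $\eta$. Fix $N\ge N_0(k,M)$ with $N\ge2k+2$.

By (6.9), the assumption (5.3) holds with $\varepsilon=\eta$ for $T=\max(1,C_{k,N})$. If $C_{k,N}\eta\le1$, it also holds with $T=1$ and $\varepsilon=C_{k,N}\eta$. Proposition 5.1 provides the solution. The estimates (7.1) follow from (5.4), (5.5) and $w-a_+\chi\in\mathcal S^{-\mu}$.

By construction $A-A_0=\mathcal Wj(u,A)$. From (5.11) and (6.9) we get $\|j(u,A)\|_{H^{k-1}}\le C\eta t^{-1-\alpha/2}$, and the energy estimate gives the first part of (7.2).

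The weight $(\langle x\rangle+t)^\gamma$ has a time derivative at least as large as the modulus of its gradient. The corresponding weighted energy of a free wave is therefore nondecreasing in $t$. This weight is comparable to $|x|^\gamma+t^\gamma$, and $P$ is bounded in $L^2(|x|^\gamma dx)$ for $|\gamma|<3$ by [15]. Hence

$$\|\langle x\rangle^{\gamma/2}\partial(A-A_0)(t)\|_2\le C\int_t^\infty\|(\langle x\rangle+s)^{\gamma/2}u(s)\|_2\,\|\nabla_Au(s)\|_\infty\,ds .$$

By (5.4), (5.5) and (6.8), the integrand is at most $C\eta^2s^{\gamma/2-1-\alpha/2}$. This proves the second part of (7.2).

*Part (2).* The value of $\|u\|_2$ follows from (7.1) and conservation of the $L^2$ norm. The form of $u_\infty$ and (7.1) also give, for every $\delta>0$,

$$\|u(t)\|_{L^2(|x_1/t-1|>\delta)}\to0,\qquad\|(-i\partial_1-1)u(t)\|_2\to0 .$$

By the Schwarz inequality, the upper limit of either integral in (7.3) is at most $\|u\|_2\|w_+\|_{L^2(|\xi_1-1|\le\delta)}$. This tends to zero with $\delta$. ∎

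**Proposition 7.2 (failure of asymptotic completeness).** *Let $0\le\gamma<1/2$, $k\ge4$ and $\varepsilon>0$. There exists a finite energy solution of (1.1) (1.2) in $[1,\infty)$ with $u\neq0$ and with the following properties.*

*(1) The norm (1.4) of its data at $t=1$ is less than $\varepsilon$.*

*(2) The function $u$ is bounded in $H^k$, and $A$ is asymptotic to a free wave in the energy norm.*

*(3) For every modified free wave $u_+(t)$ of the form (1.3),*

$$\lim_{t\to\infty}\|u(t)-u_+(t)\|_2^2=\|u\|_2^2+\|w_+\|_2^2>0 .$$

*(4) The norm $\|u(t)\|_\infty$ is bounded below by $c\,t^{-5/4}$ for large $t$, with $c>0$.*

**Proof.** We may assume that $k$ is even. Choose $\alpha<1/2$ with $\gamma<5\alpha-2$. Then $\alpha>2/5$ and $\gamma<\alpha$. By (4.2), we can choose $R_0$ so large that the contribution of $A_0(1)$ to (1.4) is less than $\varepsilon/2$.

Fix any $a_+\neq0$ and apply Proposition 7.1 with $\eta$ small and $T=1$. By (7.1) and (7.2), the other contributions to (1.4) are $O(\eta)$. This proves (1) and (2). Part (3) follows from (7.3). Part (4) follows from (7.1), which shows that $\|u(t)\|_\infty$ is of exact order $t^{-1-\alpha/2}$. ∎

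**Remark 7.1.** These solutions are determined by their Cauchy data within their regularity class. For the difference of two such solutions, the expression $j_-$ of Section 5 and the embedding $\dot H^1\subset L^6$ give a Gronwall inequality for $\|v_-\|_2+\|\partial B_-\|_2$ on bounded time intervals.

**Remark 7.2.** Completeness already fails for the linear equation $i\partial_tu=H(A_0)u$. Perform the construction of Section 6 with $\lambda=0$, keeping the factor $\eta=1$ in $u_a$. Then $\rho_1$ is the remainder for the linear equation, and $\Psi$ does not depend on $a_+$. If $\mathcal U$ denotes the propagator of $H(A_0)$, the Duhamel formula shows that

$$\Omega a_+=\lim_{t\to\infty}\mathcal U(1,t)u_\infty(t)$$

exists. The map $\Omega$ extends to an isometry from $L^2(\mathbb R^2)$ into $L^2(\mathbb R^3)$. By the argument for (7.3), its range is orthogonal to every state with modified free asymptotics.

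**Remark 7.3.** The construction needs radiation that decays slowly in space. The field $A_0$ has finite energy, and by (4.3) its electric and magnetic fields decay at a rate arbitrarily close to $t^{-1}$ when $\alpha$ is close to $1/2$. However, the potential $A_0$ is not square integrable, and it does not satisfy the bound $\|A_0(t)\|_\infty\le Ct^{-1}$ assumed in [3], [7]. Proposition 7.2 therefore rules out completeness in $H^1\oplus\dot H^1\oplus L^2$ and in each of the smaller spaces defined by (1.4) with $\gamma<1/2$. It does not decide the question for $\gamma\ge1/2$, for $A\in L^2$, or in particular for Schwartz data.

## References

[1] I. Bejenaru, D. Tataru, Global wellposedness in the energy space for the Maxwell–Schrödinger system, Commun. Math. Phys. 288 (2009), 145–198.

[2] J. Bourgain, W. Wang, Construction of blowup solutions for the nonlinear Schrödinger equation with critical nonlinearity, Ann. Scuola Norm. Sup. Pisa 25 (1997), 197–215.

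[3] J. Ginibre, G. Velo, Long range scattering and modified wave operators for the Wave-Schrödinger system, arXiv:math/0107087.

[4] J. Ginibre, G. Velo, Long range scattering and modified wave operators for the Maxwell-Schrödinger system I, II, arXiv:math/0206267, math/0606710.

[5] J. Ginibre, G. Velo, Scattering theory for the Schrödinger equation in some external time dependent magnetic fields, arXiv:math/0401355.

[6] J. Ginibre, G. Velo, Long range scattering for the Maxwell-Schrödinger system with large magnetic field data and small Schrödinger data, arXiv:math/0407017.

[7] J. Ginibre, G. Velo, Long range scattering for some Schrödinger related nonlinear systems, arXiv:math/0412430.

[8] N. Hayashi, P. I. Naumkin, Asymptotics for large time of solutions to the nonlinear Schrödinger and Hartree equations, Amer. J. Math. 120 (1998), 369–389.

[9] A. Herdegen, Electromagnetic gauge choice for scattering of Schrödinger particle, arXiv:1909.04703.

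[10] T. Kato, Perturbation Theory for Linear Operators, Springer, 1966. (Background for Lemma 4.3.)

[11] G. Nenciu, Linear adiabatic theory. Exponential estimates, Commun. Math. Phys. 152 (1993), 479–496. (The linear model for the expansion of Section 6.)

[12] M. Nakamura, T. Wada, Global existence and uniqueness of solutions to the Maxwell–Schrödinger equations, Commun. Math. Phys. 276 (2007), 315–339.

[13] A. Shimomura, Modified wave operators for Maxwell–Schrödinger equations in three space dimensions, Ann. Henri Poincaré 4 (2003), 661–683.

[14] B. Simon, The bound state of weakly coupled Schrödinger operators in one and two dimensions, Ann. Phys. 97 (1976), 279–288.

[15] E. M. Stein, Note on singular integrals, Proc. Amer. Math. Soc. 8 (1957), 250–254.

[16] Y. Tsutsumi, Global existence and asymptotic behavior of solutions for the Maxwell–Schrödinger equations in three space dimensions, Commun. Math. Phys. 151 (1993), 543–576.

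[17] M. Xie, Modified scattering for the 3D Hartree equation with singular external potentials, arXiv:2610.32939.

[18] D. R. Yafaev, On the break-down of completeness of wave operators in potential scattering, Commun. Math. Phys. 65 (1979), 167–179.

[19] D. R. Yafaev, New scattering channels in a two-body system with slowly decreasing interaction, St. Petersburg Math. J. 8 (1997), 165–182.
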